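\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\proof{\par\noindent\emph{Proof.}\quad}
\newcommand\qed{\hfill$\Box$\par\medskip}
\newcommand\st[1]{\|#1\|}
\newcommand\C{\mathcal C}
\newcommand\T{\mathcal T}
\newcommand\bX{\mathbf X}
\newcommand\ba{{\boldsymbol\alpha}}
\newcommand\two{\mathbf 2}
\newcommand\diff{\smallsetminus}
\newcommand\upc{\mathop{\uparrow}}
\newcommand\lex{+_{\mathrm{lex}}}
\DeclareMathOperator{\sob}{sob}
\DeclareMathOperator{\rsob}{rsob}

\begin{document}

\title{Statures of Spaces of Labelled Structures}
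\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Goubault-Larrecq and Laboureix showed that the statures of products,
  of spaces of words and of spaces of multisets over Noetherian spaces
  obey the formulas known for maximal order types of
  well-partial-orders. They expected the same of finite trees.

  We prove a transfer theorem. Let $\C$ be any category of finite
  linearly ordered structures and increasing injections, and let $X$ be
  a Noetherian space of stature $\alpha$. The space $\C(X)$ of
  $X$-labelled structures is Noetherian if and only if $\C(\alpha)$ is
  well-quasi-ordered, and its stature is then the maximal order type
  of $\C(\alpha)$. This contains the formulas for products and words,
  and determines the stature and the sobrification rank of spaces of
  trees.

  Without linear orderings, the stature of $\C(X)$ lies between the
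  maximal order types of $\C(\alpha)$ and of $\C(\omega^\alpha)$. In
  particular, every category of finite structures and injections that
  preserves well-quasi-orders also preserves Noetherian spaces. Two
  examples show that both halves of the exact theorem can fail in that
  generality, already for two labels.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A preordered set is a \emph{well-quasi-order} (\emph{wqo}) if it
contains no infinite sequence $x_0,x_1,\ldots$ with $x_m\not\leq x_n$
for all $m<n$. An antisymmetric wqo is a \emph{well-partial-order}
(\emph{wpo}). The usual measure of the size of a wpo $P$ is its
\emph{maximal order type} $o(P)$, the largest order type of a linear
extension of $P$. De Jongh and Parikh \cite{dJP} and Schmidt
\cite{Schmidt} computed it for products, words and trees.

A topological space is \emph{Noetherian} if its closed subsets are
well-founded under inclusion. The wqos are the preordered sets whose
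Alexandroff topology is Noetherian. Goubault-Larrecq and Laboureix
\cite{GL} extended maximal order types to all Noetherian spaces: the
\emph{stature} $\st X$ is the rank of $X$ among its closed subsets.
Their main theorems compute the statures of products, of spaces of
finite words, and of spaces of finite multisets. Each answer is the
formula known for wpos, and each has its own proof, based on a
description of the irreducible closed sets of the space in question.
They left the case of finite trees open \cite[Section~15, item~3]{GL}.

Our aim is to treat all such constructions together. We consider a
category $\C$ of finite structures and injective maps, and the space
$\C(X)$ of structures whose positions are labelled by points of a
Noetherian space $X$. We call $\C$ \emph{ordered} if the positions of
each structure can be linearly ordered so that all morphisms are
increasing. Tuples, words and ordered trees are examples. Writing
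$\alpha$ for $\st X$, we prove that
\begin{equation}
  \label{eq:main}
  \st{\C(X)} = o(\C(\alpha))
\end{equation}
for every ordered $\C$, and that either side is defined as soon as the
other one is (Theorem~\ref{thm:ordered}). There is no countability
assumption, and no knowledge of the irreducible closed sets is needed.

It is natural to ask whether (\ref{eq:main}) holds for every $\C$,
ordered or not, since it does for multisets. The answer is no
(Theorems~\ref{thm:ce1} and~\ref{thm:ce2}). What does hold for every
$\C$ is
\begin{equation}
  \label{eq:general}
  o(\C(\alpha)) \leq \st{\C(X)} \leq o(\C(\omega^\alpha))
\end{equation}
(Theorem~\ref{thm:general}), so that (\ref{eq:main}) is true without
any ordering when $\omega^\alpha=\alpha$.

The closest earlier work on labels taken from a wqo is by K\v r\'\i\v z
and Thomas \cite{KT}, who call such categories \emph{QO-categories}.
They made two conjectures saying that labels from a wqo can always be
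replaced by ordinal labels. They proved them for a broad class of
QO-categories, and proved weaker forms in general. We have had access
only to the abstract of \cite{KT}. We therefore claim no novelty for
the special cases of (\ref{eq:main}) and (\ref{eq:general}) in which
$X$ is a wqo, and the combinatorial side of our proofs may overlap
with theirs. Our two examples refute the statements ``$\C(P)$ is wqo
whenever $\C(o(P))$ is'' and ``$o(\C(P))=o(\C(o(P)))$ whenever both are
defined''. We take these to be the content of their conjectures, but
have not been able to compare the wording. K\v r\'\i\v z and Sgall
\cite{KS}, whose text we have not seen either, showed that whether a
QO-category is wqo can depend on the set of labels. In our examples
the two sets of labels have the same maximal order type.

On the topological side, Noetherian versions of Higman's and Kruskal's
theorems are in \cite[Section~9.7]{JGL}, and Lopez \cite{Lopez} proves
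a general Noetherianity theorem for inductively defined topologies.
Those results do not compute statures. Recent computations of maximal
order types \cite{CP,Uftring} concern specific constructions on wqos.
Injectivity of morphisms matters throughout: the maximal order type of
the finitary powerset of $P$ is not a function of $o(P)$ \cite{AHLSSV}.

\subsection{Outline}

Section~\ref{sec:prelim} collects the known results that we use, and
Section~\ref{sec:labelled} defines the spaces $\C(X)$. The lower bound
common to (\ref{eq:main}) and (\ref{eq:general}) is proved in
Section~\ref{sec:lower}. We prove the matching upper bound for ordered
categories in Section~\ref{sec:ordered}, and we apply it to trees in
Section~\ref{sec:trees}. Arbitrary categories require a different
argument, which is the subject of Section~\ref{sec:arbitrary}; a
topological form of the graph minor theorem follows. The two
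counterexamples are in Section~\ref{sec:counter}.
Section~\ref{sec:conclusion} sums up and lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Ordinals}

An ordinal is identified with the chain of smaller ordinals. We write
$\oplus$ and $\otimes$ for natural sum and natural product. Both are
monotonic, and $\oplus$ is strictly so. A finite natural sum of
ordinals below $\omega^\delta$ is below $\omega^\delta$, and
$\rho+\omega^\delta=\omega^\delta$ for every $\rho<\omega^\delta$. An
ordinal $\epsilon$ is \emph{critical} if $\omega^\epsilon=\epsilon$;
the least one is $\epsilon_0$.

\subsection{Topology}

Subsets carry the subspace topology. Preordered sets, ordinals
included, carry the Alexandroff topology, whose closed sets are the
downwards-closed sets. The maximal order type $o(P)$ of a wqo is that
of its poset quotient, and it equals $\st P$ \cite[Fact~3.3]{GL}.

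The following facts are basic properties of ranks, together with
Lemmata 5.3, 5.5, 5.8 and 10.2 of \cite{GL}. A map $f\colon X\to Y$,
not necessarily continuous, is \emph{full} if every open subset of $X$
is the inverse image of an open subset of $Y$. Inclusions of subspaces
are full, so are order-reflecting maps between preordered sets, and
full maps compose.

\begin{fact}
  \label{fact:rank}
  Let $X$ be a topological space.
  \begin{enumerate}
  \item If $X$ is Noetherian, then $\st F<\st{F'}$ for all closed
    subsets $F\subsetneq F'$, and every ordinal $\beta\leq\st X$ is
    the stature of a closed subset. Also, $\st X=0$ if and only if $X$
    is empty.
  \item If every proper closed subset of $X$ is Noetherian of stature
    less than $\beta$, then $X$ is Noetherian and $\st X\leq\beta$.
  \end{enumerate}
\end{fact}

\begin{fact}
  \label{fact:maps}
  Let $Y$ be Noetherian. If there is a full map from $X$ to $Y$, or a
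  continuous surjection from $Y$ onto $X$, then $X$ is Noetherian and
  $\st X\leq\st Y$.
\end{fact}

\begin{fact}
  \label{fact:sum}
  For every subset $F$ of a Noetherian space $X$,
  $\st X\leq\st F\oplus\st{X\diff F}$. If $F$ is closed, then
  $\st F+\st{X\diff F}\leq\st X$.
\end{fact}

The \emph{lexicographic sum} $F_1\lex\cdots\lex F_k$ is the disjoint
union of the spaces $F_j$, which we call its \emph{layers}. Its
non-empty open sets are the sets $U\cup F_{j+1}\cup\cdots\cup F_k$,
where $U$ is open and non-empty in $F_j$. Layers may be empty.

The \emph{sobrification rank} $\sob X$ is the ordinal rank of the
poset of irreducible closed subsets of $X$. For non-empty Noetherian
$X$ it is a successor ordinal $\rsob X+1$, and $\rsob X$ is the
\emph{reduced} sobrification rank.

\begin{fact}[{\cite[Proposition~4.5]{GL}}]
  \label{fact:sob}
  For every non-empty Noetherian space $X$, there is a natural number
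  $n$ such that $1+\rsob X\leq\st X\leq\omega^{\rsob X}\otimes n$.
\end{fact}

We will use the following classical formulas in examples and
applications only. Here $P^*$ is the set of finite words under
Higman's ordering, and $P^\circledast$ is the set of finite multisets
under multiset embedding.

\begin{fact}[\cite{dJP,Schmidt,MRW}]
  \label{fact:wpo}
  Let $P$ and $Q$ be wqos, and $\beta=o(P)$.
  \begin{enumerate}
  \item The disjoint sum, the lexicographic sum and the product of $P$
    and $Q$ have maximal order types $\beta\oplus o(Q)$, $\beta+o(Q)$
    and $\beta\otimes o(Q)$.
  \item If $\beta\neq0$, then $o(P^*)=\omega^{\omega^{\beta'}}$. Here
    $\beta'$ is $\beta-1$ for finite $\beta$, it is $\beta+1$ if
    $\beta$ is a critical ordinal plus a natural number, and it is
    $\beta$ otherwise.
  \item $P^\circledast$ is wqo, and $o(P^\circledast)=\omega^\beta$ if
    $\beta<\epsilon_0$.
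  \end{enumerate}
\end{fact}

\section{Labelled structures}
\label{sec:labelled}

We fix a set $I$ of \emph{sorts}, so as to allow for several spaces of
labels.

\begin{definition}[QO-category]
  A \emph{QO-category} $\C$ has a set of objects. Each object $s$ comes
  with a finite set of \emph{positions} $p\in s$, and each position has
  a sort. The morphisms $f\colon s\to t$ form a set of injective,
  sort-preserving maps from the positions of $s$ to those of $t$.
  Identities are morphisms, and morphisms compose.

  $\C$ is \emph{ordered} if the positions of each object are linearly
  ordered in such a way that every morphism is increasing.
\end{definition}

Let $\bX=(X_i)_{i\in I}$ be a family of topological spaces. We write
$X_p$ for the space attached to the sort of the position $p$, and
$\bX^s$ for $\prod_{p\in s}X_p$.

\begin{definition}[The space $\C(\bX)$]
  The points of $\C(\bX)$ are the pairs $(s,x)$ of an object $s$ and a
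  labelling $x\in\bX^s$. Its topology is generated by the sets
  \[
    \langle s,\vec U\rangle=\{(t,y)\mid\text{for some }f\colon s\to t,\
    y(f(p))\in U_p\text{ for all }p\in s\},
  \]
  where $s$ is an object and $U_p$ is open in $X_p$ for each $p\in s$.
\end{definition}

When there is just one sort, we write $\C(X)$. For $K\subseteq\C(\bX)$,
we let $K_s=\{x\in\bX^s\mid(s,x)\in K\}$.

\begin{lemma}
  \label{lemma:top}
  \begin{enumerate}
  \item Every neighborhood of $(t,y)$ contains a set
    $\langle t,\vec W\rangle$ such that $y(r)\in W_r$ for all $r\in t$.
  \item A set $K$ is closed if and only if every $K_s$ is closed in
    $\bX^s$, and $y\circ f\in K_s$ for all $f\colon s\to t$ and
    $y\in K_t$.
  \item If the $X_i$ are preordered sets, then $\C(\bX)$ has the
    Alexandroff topology of the following preordering:
    $(s,x)\leq(t,y)$ if and only if there is a morphism
    $f\colon s\to t$ with $x(p)\leq y(f(p))$ for all $p\in s$.
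  \end{enumerate}
\end{lemma}
\proof (1) Suppose that $(t,y)$ lies in finitely many sets
$\langle s_j,\vec U_j\rangle$, as witnessed by morphisms $f_j$. Let
$W_r$ be the intersection of the sets $U_{j,p}$ such that $f_j(p)=r$.
Since morphisms compose, $\langle t,\vec W\rangle$ is included in each
$\langle s_j,\vec U_j\rangle$.

(2) The two conditions hold for the complement of any
$\langle s,\vec U\rangle$, and are preserved by finite unions and by
intersections. Conversely, assume that they hold, and that
$(s,x)\notin K$. Some open box $\prod_pU_p$ contains $x$ and misses
$K_s$, and then $\langle s,\vec U\rangle$ misses $K$.

(3) In that case, the conditions of (2) say that $K$ is
downwards-closed. \qed

\begin{example}
  \label{exa:cat}
  \upshape
  \begin{enumerate}
  \item Take one object, with two positions of different sorts, and the
    identity as only morphism. This is ordered, and
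    $\C(X,Y)=X\times Y$.
  \item Finite chains and increasing maps form an ordered category, and
    $\C(X)$ is $X^*$ with the word topology of \cite[Section~12]{GL}.
  \item Let $\T$ be the category of finite ordered rooted trees. The
    positions are the nodes, and the morphisms are the injections that
    preserve nearest common ancestors and the left-to-right relation.
    Listing nodes in depth-first, left-to-right order shows that $\T$
    is ordered. It remains so if we give sorts to the nodes, restrict
    arities, or impose Friedman's gap condition \cite{Simpson}.
  \item With finite sets and all injections, $\C(X)$ has the same
    lattice of open sets as the space of multisets of
    \cite[Section~14]{GL}. This category is not ordered.
  \item Let $\mathcal G$ have the finite graphs as objects and their
    vertices as positions. A map $f$ is a morphism from $G$ to $H$ if
    there is a model of $G$ as a minor of $H$ in which the branch set of
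    each vertex $v$ contains $f(v)$.
  \end{enumerate}
\end{example}

\section{A lower bound}
\label{sec:lower}

In this section and the next one, the spaces $X_i$ are Noetherian,
$\alpha_i=\st{X_i}$, and $\ba=(\alpha_i)_{i\in I}$.

One would like to compare a space of stature $\alpha$ with $\alpha$
through a chain of closed sets of length $\alpha+1$. Such a chain need
not exist \cite[Proposition~3.4]{GL}. We will use finite pieces of one
instead, and the next lemma allows us to refine them at will.

\begin{lemma}
  \label{lemma:split}
  If $Y$ is Noetherian and $\st Y\geq\beta+\gamma$, then there is a
  closed subset $G$ of $Y$ such that $\st G\geq\beta$ and
  $\st{Y\diff G}\geq\gamma$.
\end{lemma}
\proof If $\gamma=0$, take $G=Y$. Otherwise, write
$\gamma=\omega^\delta+\gamma'$, where $\omega^\delta$ is the leading
term of the Cantor normal form of $\gamma$, and let
$\mu=\beta+\omega^\delta$. By Fact~\ref{fact:rank}, there are closed
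sets $G\subseteq H\subseteq Y$ with $\st G=\beta$ and $\st H=\mu$.

Fact~\ref{fact:sum} gives $\mu\leq\beta\oplus\st{H\diff G}$. Since
$\beta\oplus\rho<\beta+\omega^\delta$ for every $\rho<\omega^\delta$,
we have $\st{H\diff G}\geq\omega^\delta$. Next, the exponents in the
Cantor normal form of $\mu$ are at least $\delta$, and those of
$\gamma'$ are at most $\delta$. Therefore
\[
  \mu\oplus\gamma'=\mu+\gamma'\leq\st Y\leq\mu\oplus\st{Y\diff H},
\]
so $\st{Y\diff H}\geq\gamma'$. Finally, $H\diff G$ is closed in
$Y\diff G$, so $\st{Y\diff G}\geq\omega^\delta+\gamma'$ by
Fact~\ref{fact:sum}. \qed

\begin{definition}[Flag]
  A \emph{flag} on a Noetherian space $X$ of stature $\alpha$ is an
  increasing family of closed sets $F_\gamma$, indexed by a finite
  subset of $\alpha+1$ that contains $0$ and $\alpha$, such that
  $F_0=\emptyset$, $F_\alpha=X$, and
  $\gamma+\st{F_\delta\diff F_\gamma}\geq\delta$ for any two consecutive
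  indices $\gamma<\delta$.
\end{definition}

There is a flag with indices $0$ and $\alpha$ only. In any flag, the
differences $F_\delta\diff F_\gamma$ are non-empty.

\begin{lemma}
  \label{lemma:flag}
  For every $\xi<\alpha$, every flag extends to one that has $\xi$ among
  its indices.
\end{lemma}
\proof Suppose that $\gamma<\xi<\delta$, where $\gamma$ and $\delta$
are consecutive indices. Write $\xi=\gamma+\beta$ and
$\delta=\xi+\beta'$. Then $Y=F_\delta\diff F_\gamma$ has stature at
least $\beta+\beta'$. Lemma~\ref{lemma:split} gives a closed subset $G$
of $Y$ with $\st G\geq\beta$ and $\st{Y\diff G}\geq\beta'$. The set
$F_\xi=F_\gamma\cup G$ is closed in $X$, and is as required. \qed

\begin{proposition}
  \label{prop:lower}
  Let $\C$ be any QO-category. If $\C(\bX)$ is Noetherian, then
  $\C(\ba)$ is wqo and $o(\C(\ba))\leq\st{\C(\bX)}$.
\end{proposition}
\proof Suppose that a flag has been chosen on each $X_i$. We omit the
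sort from the notation $F_\gamma$. Call $u=(s,\xi)\in\C(\ba)$
\emph{visible} if each $\xi(p)$ is an index of the flag on $X_p$. For
such a $u$, let $O_u=\langle s,(X_p\diff F_{\xi(p)})_{p\in s}\rangle$.
For a finite set $B$ of visible elements, let
\[
  D_B=\C(\ba)\diff\upc B,\qquad K_B=\C(\bX)\diff\bigcup_{u\in B}O_u.
\]
We show that $D_B$ is wqo and that $o(D_B)\leq\st{K_B}$, for all
choices of flags and of $B$, by induction on $\st{K_B}$. The case
$B=\emptyset$ is the proposition.

Let $u=(t,\eta)\in D_B$. Using Lemma~\ref{lemma:flag}, we extend the
flags so that $u$ becomes visible. This does not change $K_B$. For each
$r\in t$, pick $y(r)\in F_\delta\diff F_{\eta(r)}$, where $\delta$ is
the index that follows $\eta(r)$. For every index $\gamma$,
$y(r)\notin F_\gamma$ if and only if $\gamma\leq\eta(r)$. Hence, for
every visible $u'$,
\[
  (t,y)\in O_{u'}\quad\text{if and only if}\quad u'\leq u.
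\]
It follows that $(t,y)$ is in $K_B$ and not in $K_{B\cup\{u\}}$. By
induction hypothesis, $D_B\diff\upc u=D_{B\cup\{u\}}$ is wqo, and its
maximal order type is at most $\st{K_{B\cup\{u\}}}<\st{K_B}$.

Every proper closed subset of $D_B$ is included in $D_B\diff\upc u$ for
some $u\in D_B$. We conclude by Fact~\ref{fact:rank}~(2). \qed

\section{Ordered categories}
\label{sec:ordered}

We now compress closed sets of labellings into downwards-closed sets of
ordinal labellings, one position at a time. For finite discrete spaces
this is the known construction of lexicographic standard monomials, or
order-shattered sets \cite{ARS}, with cardinalities in the role that
statures play here. Orderings preserved by morphisms serve a similar
purpose in the Gr\"obner categories of Sam and Snowden \cite{SS}.

Let $s$ be a non-empty, finite, linearly ordered set of positions. Let
$q$ be its last element, and $s^-=s\diff\{q\}$. For every closed subset
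$A$ of $\bX^s=\bX^{s^-}\times X_q$, and every $\xi<\alpha_q$, let
\[
  A_x=\{z\in X_q\mid(x,z)\in A\},\qquad
  A[\xi]=\{x\in\bX^{s^-}\mid\st{A_x}>\xi\}.
\]

\begin{lemma}
  $A[\xi]$ is closed.
\end{lemma}
\proof Let $x\notin A[\xi]$. The open set $X_q\diff A_x$ is compact,
because $X_q$ is Noetherian, and $\{x\}\times(X_q\diff A_x)$ misses
$A$. By the tube lemma, $x$ has an open neighborhood $W$ such that
$W\times(X_q\diff A_x)$ misses $A$. For every $x'\in W$, we have
$A_{x'}\subseteq A_x$, so $\st{A_{x'}}\leq\xi$. \qed

\begin{definition}[Compression]
  For every closed subset $A$ of $\bX^s$, we define
  $A^\flat\subseteq\ba^s$ by induction on the number of positions. If
  $s$ is empty, then $\bX^s$ and $\ba^s$ are the same one-point set, and
  $A^\flat=A$. Otherwise,
  \[
    A^\flat=\{(\eta,\xi)\in\ba^{s^-}\times\alpha_q\mid
    \eta\in A[\xi]^\flat\}.
  \]
\end{definition}

\begin{lemma}
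  \label{lemma:flat}
  Let $A$ and $B$ be closed subsets of $\bX^s$.
  \begin{enumerate}
  \item If $A\subseteq B$, then $A^\flat\subseteq B^\flat$.
  \item $A^\flat$ is downwards-closed.
  \item If $A\subsetneq B$, then $A^\flat\subsetneq B^\flat$.
  \end{enumerate}
\end{lemma}
\proof All three claims are clear when $s$ is empty, and we proceed by
induction. For (1), we note that $A[\xi]\subseteq B[\xi]$ for every
$\xi$. For (2), each $A[\xi]^\flat$ is downwards-closed, and
$\xi'\leq\xi$ implies $A[\xi]\subseteq A[\xi']$, hence
$A[\xi]^\flat\subseteq A[\xi']^\flat$ by (1).

For (3), there is an $x$ such that $A_x\subsetneq B_x$. Let
$\xi=\st{A_x}$. Then $\xi<\st{B_x}\leq\alpha_q$, and $x$ is in $B[\xi]$
but not in $A[\xi]$. By induction hypothesis,
$A[\xi]^\flat\subsetneq B[\xi]^\flat$. \qed

The next lemma is the only place where we need morphisms to be
increasing.

\begin{lemma}
  \label{lemma:proj}
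  Let $f\colon s\to t$ be an increasing, sort-preserving injection. Let
  $A\subseteq\bX^t$ and $B\subseteq\bX^s$ be closed sets such that
  $y\circ f\in B$ for every $y\in A$. Then $\eta\circ f\in B^\flat$ for
  every $\eta\in A^\flat$.
\end{lemma}
\proof We use induction on $t$, the case of an empty $t$ being clear.
Let $q$ be the last position of $t$, and $(\eta,\xi)\in A^\flat$, so
that $\eta\in A[\xi]^\flat$.

If $q$ is not in the image of $f$, then $f$ maps $s$ into $t^-$. For
every $x\in A[\xi]$, $A_x$ is non-empty, so $x\circ f\in B$. The
induction hypothesis, applied to $A[\xi]$ and $B$, gives
$\eta\circ f\in B^\flat$.

Otherwise, since $f$ is increasing, it maps the last position of $s$ to
$q$, and restricts to a map $f^-\colon s^-\to t^-$. For every $x$, we
have $A_x\subseteq B_{x\circ f^-}$. Hence $x\in A[\xi]$ implies
$x\circ f^-\in B[\xi]$. By induction hypothesis,
$\eta\circ f^-\in B[\xi]^\flat$, that is,
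$(\eta\circ f^-,\xi)\in B^\flat$. \qed

\begin{proposition}
  \label{prop:upper}
  Let $\C$ be an ordered QO-category. If $\C(\ba)$ is wqo, then
  $\C(\bX)$ is Noetherian and $\st{\C(\bX)}\leq o(\C(\ba))$.
\end{proposition}
\proof For every closed subset $K$ of $\C(\bX)$, let
$K^\flat=\{(s,\xi)\mid\xi\in(K_s)^\flat\}$. This is closed in
$\C(\ba)$, by Lemma~\ref{lemma:top}~(2), Lemma~\ref{lemma:flat}~(2) and
Lemma~\ref{lemma:proj}. The map $K\mapsto K^\flat$ is strictly
monotonic by Lemma~\ref{lemma:flat}~(1) and~(3). Therefore the closed
subsets of $\C(\bX)$ are well-founded, and the rank of each $K$ is at
most that of $K^\flat$. \qed

Propositions~\ref{prop:lower} and~\ref{prop:upper} together give our
main result.

\begin{theorem}
  \label{thm:ordered}
  Let $\C$ be an ordered QO-category, let $\bX=(X_i)_{i\in I}$ be a
  family of Noetherian spaces, and let $\ba=(\st{X_i})_{i\in I}$. Then
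  $\C(\bX)$ is Noetherian if and only if $\C(\ba)$ is wqo, and in that
  case
  \[
    \st{\C(\bX)}=o(\C(\ba)).
  \]
\end{theorem}

\begin{remark}
  \upshape
  With Fact~\ref{fact:wpo}, the first two items of
  Example~\ref{exa:cat} give $\st{X\times Y}=\st X\otimes\st Y$ and, for
  non-empty $X$ of stature $\alpha$,
  $\st{X^*}=\omega^{\omega^{\alpha'}}$. These are Theorems~10.9
  and~12.22 of \cite{GL}, neither of which was used above. The formula
  for multisets \cite[Theorem~14.20]{GL} is not an instance of
  Theorem~\ref{thm:ordered}. The two results combine, however: the
  stature of any finite composition of multiset constructions and of
  wqo-preserving ordered categories depends only on the statures of its
  arguments.
\end{remark}

\section{Finite trees}
\label{sec:trees}

We write $x(t_1,\ldots,t_n)$ for the tree with root label $x$ and
immediate subtrees $t_1,\ldots,t_n$. For a preordered set $P$, the
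preordering of $\T(P)$ is homeomorphic embedding:
$x(s_1,\ldots,s_m)\leq y(t_1,\ldots,t_n)$ if and only if the former tree
is below some $t_j$, or $x\leq y$ and the word $s_1\cdots s_m$ is below
$t_1\cdots t_n$ in Higman's ordering. By Kruskal's theorem
\cite{Kruskal}, $\T(P)$ is wqo whenever $P$ is.

The \emph{tree topology} of \cite[Section~9.7]{JGL} and
\cite[Section~10]{FG} is generated by inductively defined sets
$\Diamond U(\pi_1|\cdots|\pi_n)$, where $U$ is open in $X$ and each
$\pi_j$ is again a set of that form. A tree belongs to this set if it
has a subtree $x(t_1,\ldots,t_k)$ with $x\in U$ and with
$t_{i_1}\in\pi_1,\ldots,t_{i_n}\in\pi_n$ for some $i_1<\cdots<i_n$. Such
an expression is a tree $s$ labelled by open sets $\vec U$, and by
induction on $s$ it denotes $\langle s,\vec U\rangle$. Thus $\T(X)$ is
the space of finite trees considered in \cite[Section~15]{GL}.

\begin{lemma}
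  \label{lemma:critical}
  For every ordinal $\alpha\geq1$, $\tau=o(\T(\alpha))$ is critical.
\end{lemma}
\proof There are infinitely many inequivalent trees, so $\tau>1$. Let
$1\leq\beta<\tau$. Choose a downwards-closed subset $D$ of $\T(\alpha)$
with $o(D)=\beta$, and a tree $u\notin D$. For every word
$w=t_1\cdots t_n$ over $D$, let $e(w)=0(u,t_1,\ldots,t_n)$.

A tree that has $u$ as a proper subtree is not below $u$, as it has
more nodes. It is not below any element of $D$ either, since
$u\notin D$. Hence, if such a tree is below $e(w)$, its root is mapped
to the root of $e(w)$. This has two consequences. First,
$e(w)\leq e(w')$ implies $uw\leq uw'$, hence $w\leq w'$, so $e$ is
order-reflecting. Second, $0(u,u)$ is below no $e(w)$, so the image of
$e$ lies in a proper closed subset. Therefore $o(D^*)<\tau$.

By Fact~\ref{fact:wpo}~(2), $o(D^*)>\beta$ and
$o(D^*)\geq\omega^\beta$. It follows that $\tau$ is a limit ordinal, and
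that $\omega^\tau=\sup_{\beta<\tau}\omega^\beta\leq\tau$. \qed

\begin{theorem}
  \label{thm:trees}
  For every non-empty Noetherian space $X$, of stature $\alpha$,
  \[
    \st{\T(X)}=\rsob\T(X)=o(\T(\alpha)),\qquad
    \sob\T(X)=o(\T(\alpha))+1.
  \]
\end{theorem}
\proof By Kruskal's theorem and Theorem~\ref{thm:ordered}, $\T(X)$ is
Noetherian of stature $\tau=o(\T(\alpha))$. Let $\rho=\rsob\T(X)$.
Fact~\ref{fact:sob} gives $\rho\leq\tau\leq\omega^\rho\otimes n$ for
some $n$. If $\rho$ were smaller than $\tau$, then
$\omega^\rho\otimes n$ would be smaller than $\omega^\tau$, which is
$\tau$ by Lemma~\ref{lemma:critical}. Hence $\rho=\tau$. \qed

The ordinal $o(\T(\alpha))$ is the one studied by Schmidt
\cite[Chapter~II]{Schmidt}, and written $f^+\binom\alpha\omega$ in
\cite{GL}. Theorem~\ref{thm:trees} therefore confirms the expectation
stated in \cite[Section~15, item~3]{GL}. One has to read
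``sobrification rank'' there as the reduced one, since the unreduced
rank is a successor ordinal.

\section{Arbitrary categories}
\label{sec:arbitrary}

From now on there is a single sort, and $\C$ need not be ordered.

A proper closed subset of $\C(Y)$ avoids some open set
$\langle s,\vec V\rangle$. We will take $Y$ to be a lexicographic sum,
and simplify the sets $V_p$ one at a time, until they only test in which
layer a label lies. Each simplification costs one new layer. The layers
are then represented by intervals of ordinals.

\subsection{Simplifying one position}

Let $Y=L\lex F\lex H$, let $U$ be open in $F$, and let $G$ be a fresh
copy of the closed subspace $F\diff U$. We let
\[
  Y'=L\lex G\lex F\lex H,\qquad T=F\cup H.
\]
Let $\pi\colon Y'\to Y$ be the identity on $Y$, and map each point of
$G$ to the point of which it is a copy.

An open subset $V$ of $Y$ is either \emph{high}, meaning that
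$V\subseteq T$, or \emph{low}, meaning that it meets $L$. A low set
contains $T$. We let $V'=V$ if $V$ is high, and $V'=V\cup G$ if $V$ is
low. In both cases $V'$ is open in $Y'$, and $\pi$ maps $V'$ into $V$.

\begin{lemma}
  \label{lemma:elim}
  Let $s$ be an object and $q\in s$. Let $(V_p)_{p\in s}$ be open subsets
  of $Y$, with $V_q=U\cup H$, and let
  $K=\C(Y)\diff\langle s,\vec V\rangle$. Define $V^*_q=T$, and
  $V^*_p=V'_p$ for $p\neq q$. There is a full map
  $\Phi\colon K\to\C(Y')$, of the form $\Phi(t,y)=(t,y^*)$ with
  $\pi\circ y^*=y$, whose image is disjoint from
  $\langle s,\vec V^*\rangle$.
\end{lemma}
\proof \emph{Definition of $\Phi$.} Let $v=(t,y)\in K$, and
$M_v=y^{-1}(F)$. A \emph{rule} of $v$ is a morphism $f\colon s\to t$
such that $y(f(q))\in T$, and $y(f(p))\in V_p$ for all $p\neq q$. Its
\emph{conclusion} is $f(q)$. Its \emph{premises} are the positions
$f(p)$ such that $p\neq q$, $V_p$ is high, and $f(p)\in M_v$. Since
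$v\in K$, the label of a conclusion is not in $U\cup H$, so it is in
$F\diff U$.

For $N\subseteq M_v$, let $[N]_v$ be the least superset of $N$ that
contains the conclusion of a rule whenever it contains all its premises.
Choose a minimal subset $N_v$ of $M_v$ such that $[N_v]_v=M_v$. By
minimality,
\begin{equation}
  \label{eq:indep}
  r\notin[N_v\diff\{r\}]_v\qquad\text{for every }r\in N_v.
\end{equation}
Let $R_v=M_v\diff N_v$. Every $r\in R_v$ is a conclusion, so we can let
$y^*(r)$ be the copy of $y(r)$ in $G$. At all other positions, we let
$y^*(r)=y(r)$.

\emph{The image of $\Phi$.} Suppose that some $f\colon s\to t$ satisfies
$y^*(f(p))\in V^*_p$ for all $p$. Applying $\pi$, we see that $f$ is a
rule of $v$. Its conclusion and its premises are in $M_v$, and $y^*$
maps them into $T$, so they are in $N_v$. Since $f$ is injective, the
conclusion is not a premise. This contradicts (\ref{eq:indep}).

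\emph{$\Phi$ is full.} Let $O$ be open in $\C(Y)$, and
$v=(t,y)\in O\cap K$. It suffices to find an open neighborhood of
$\Phi(v)$ whose inverse image is included in $O$. By
Lemma~\ref{lemma:top}~(1), there are open sets $W_r\ni y(r)$ such that
$\langle t,\vec W\rangle\subseteq O$. We shrink them so that $W_r$ is
included in each of the open sets $T$, $H$, $V_p$ ($p\in s$) that
contains $y(r)$. For $r\notin R_v$, let $W^*_r=W'_r$. For $r\in R_v$,
let $W^*_r$ be the union of $T$ and of the copy of $W_r\cap(F\diff U)$
in $G$. Then $\langle t,\vec W^*\rangle$ is an open neighborhood of
$\Phi(v)$.

Let $w=(t',z)\in K$, and let $g\colon t\to t'$ be such that
$z^*(g(r))\in W^*_r$ for all $r\in t$. We will show that
\begin{equation}
  \label{eq:goal}
  z(g(r))\in W_r
\end{equation}
for all $r\in t$, which implies $w\in O$. For $r\notin R_v$, this follows
by applying $\pi$. For $r\in R_v$, applying $\pi$ only gives
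$z(g(r))\in T$ for now.

Let $Z=g(N_v)\cap M_w$. For $r\in N_v$, we have $W^*_r=W_r\subseteq T$,
so $g(r)\notin R_w$. Hence $Z\subseteq N_w$. Enumerate $R_v$ so that each
element is the conclusion of a rule whose premises are in $N_v$ or come
earlier. By induction along this enumeration, we prove that every
$r\in R_v$ satisfies (\ref{eq:goal}) and $g(r)\in[Z]_w$. Let $f$ be the
rule chosen for $r$.

First, $g\circ f$ is a rule of $w$. Indeed, $z(g(f(q)))=z(g(r))\in T$.
Let $p\neq q$. If $f(p)$ is outside $R_v$, or is a premise of $f$, then
(\ref{eq:goal}) is known for $f(p)$, and
$z(g(f(p)))\in W_{f(p)}\subseteq V_p$. Otherwise, $f(p)\in R_v$ and $V_p$
is low, so $z(g(f(p)))\in T\subseteq V_p$.

Second, let $g(f(p))$ be a premise of $g\circ f$. Then $V_p$ is high, so
$y(f(p))\in T$. If $y(f(p))$ were in $H$, we would have
$z(g(f(p)))\in W_{f(p)}\subseteq H$, contradicting $g(f(p))\in M_w$. So
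$f(p)$ is in $M_v$, and is a premise of $f$. If it is in $N_v$, then
$g(f(p))\in Z$. Otherwise it comes before $r$, and $g(f(p))\in[Z]_w$ by
induction hypothesis.

These two points show that $g(r)\in[Z]_w$. Since $g$ is injective and
$r\notin N_v$, $g(r)$ is not in $Z$. If $g(r)$ were in $N_w$, we would
have $Z\subseteq N_w\diff\{g(r)\}$, contradicting (\ref{eq:indep}) for
$w$. Therefore $g(r)\in R_w$, so $z^*(g(r))$ is in $G\cap W^*_r$. This
proves (\ref{eq:goal}). \qed

\subsection{The stature of $\C(X)$}

Let $\theta(0)=0$, let $\theta(n)=\omega^{n-1}$ for finite $n\geq1$, and
let $\theta(\alpha)=\omega^\alpha$ for infinite $\alpha$. The property
that we need is
\begin{equation}
  \label{eq:theta}
  \theta(\beta)+\theta(\alpha)=\theta(\alpha)\qquad\text{for all }
  \beta<\alpha.
\end{equation}

\begin{proposition}
  \label{prop:general}
  Let $X$ be a Noetherian space, and $\Theta=\theta(\st X)$. If
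  $\C(\Theta)$ is wqo, then $\C(X)$ is Noetherian and
  $\st{\C(X)}\leq o(\C(\Theta))$.
\end{proposition}
\proof A \emph{layout} is a lexicographic sum
$Y=F_1\lex\cdots\lex F_k$ of Noetherian spaces, together with intervals
$J_1,\ldots,J_k$ of $\Theta$ such that $J_j$ has order type
$\theta(\st{F_j})$, and lies entirely below $J_{j'}$ whenever $j<j'$. A
labelling $\eta$ by elements of $\Theta$ \emph{fits} a labelling $y$ by
points of $Y$ if $\eta(r)\in J_j$ whenever $y(r)\in F_j$. For every
downwards-closed subset $D$ of $\C(\Theta)$, consider the subspace
\[
  K(Y,D)=\{(t,y)\in\C(Y)\mid(t,\eta)\in D
  \text{ for every $\eta$ that fits }y\}.
\]
We show that $K(Y,D)$ is Noetherian of stature at most $o(D)$, for all
layouts, by induction on $o(D)$. The proposition is the case where $X$
is the only layer and $D=\C(\Theta)$.

Let $K_0$ be a proper closed subset of $K(Y,D)$, and pick
$(s,x)\in K(Y,D)\diff K_0$. By Lemma~\ref{lemma:top}~(1), $K_0$ is
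disjoint from some $\langle s,\vec V\rangle$ with $x(p)\in V_p$ for all
$p$. Let $E_p$ be the layer of $x(p)$. After shrinking it, we may assume
that $V_p$ is the union of a non-empty open subset $U_p$ of $E_p$ and of
the layers above $E_p$.

We apply Lemma~\ref{lemma:elim} to each $q\in s$ in turn, with $F=E_q$
and $U=U_q$. This inserts a copy $G$ of $E_q\diff U_q$ immediately below
$E_q$. Since $\st G<\st{E_q}$, (\ref{eq:theta}) allows us to give $G$ an
initial segment of the current interval of $E_q$, and to leave the rest
to $E_q$. We obtain a layout again. At every stage, the open set attached
to $p$ consists of the current layers above $E_p$, together with $E_p$ if
$p$ has been treated, and with $U_p$ otherwise. Hence the lemma applies at
the next stage.

Let $Y'$ be the final layout. Composing the maps given by the lemma, we
get a full map $\Phi\colon K_0\to\C(Y')$, $\Phi(t,y)=(t,y^*)$, such that:
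\begin{enumerate}
\item[(a)] every $\eta$ that fits $y^*$ in $Y'$ also fits $y$ in $Y$;
\item[(b)] there is no $f\colon s\to t$ such that, for every $p\in s$,
  $y^*(f(p))$ lies in $E_p$ or in a higher layer of $Y'$.
\end{enumerate}
Let $\xi(p)$ be the least element of the interval of $E_p$ in $Y'$. Then
$\xi$ fits $x$ in $Y$, so $u=(s,\xi)$ is in $D$. Let $D'=D\diff\upc u$.

Suppose that $(t,y)\in K_0$ and that $\eta$ fits $y^*$. By (a),
$(t,\eta)\in D$. An inequality $\xi(p)\leq\eta(r)$ forces $y^*(r)$ to lie
in $E_p$ or higher, so $u\not\leq(t,\eta)$ by (b). Therefore $\Phi$ maps
$K_0$ into $K(Y',D')$. By induction hypothesis and Fact~\ref{fact:maps},
$K_0$ is Noetherian and $\st{K_0}\leq o(D')<o(D)$. We conclude by
Fact~\ref{fact:rank}~(2). \qed

Adding Proposition~\ref{prop:lower}, we obtain the following.

\begin{theorem}
  \label{thm:general}
  Let $\C$ be any QO-category, and let $X$ be a Noetherian space of
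  stature $\alpha$. If $\C(\theta(\alpha))$ is wqo, then $\C(X)$ is
  Noetherian and
  \[
    o(\C(\alpha))\leq\st{\C(X)}\leq o(\C(\theta(\alpha))).
  \]
  If $\alpha\leq1$ or $\alpha$ is critical, then $\C(X)$ is Noetherian if
  and only if $\C(\alpha)$ is wqo, and in that case
  $\st{\C(X)}=o(\C(\alpha))$.
\end{theorem}

\begin{corollary}
  \label{corl:preserve}
  The following are equivalent for every QO-category $\C$:
  \begin{enumerate}
  \item $\C(\gamma)$ is wqo for every ordinal $\gamma$;
  \item $\C(P)$ is wqo for every wqo $P$;
  \item $\C(X)$ is Noetherian for every Noetherian space $X$.
  \end{enumerate}
\end{corollary}
\proof Theorem~\ref{thm:general} shows that (1) implies (3). That (3)
implies (2) follows from Lemma~\ref{lemma:top}~(3), and (2) contains (1).
\qed

\begin{example}
  \upshape
  The labelled graph minor theorem of Robertson and Seymour \cite{RS}
  (see also \cite[Theorem~7]{KR}) says that $\mathcal G(P)$ is wqo for
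  every wqo $P$, where $\mathcal G$ is as in Example~\ref{exa:cat}~(5).
  Hence the space $\mathcal G(X)$ of finite graphs with vertices labelled
  in $X$ is Noetherian for every Noetherian space $X$. If $X$ has
  stature $\alpha$, then the stature of $\mathcal G(X)$ lies between
  $o(\mathcal G(\alpha))$ and $o(\mathcal G(\omega^\alpha))$.
\end{example}

\section{The ordering cannot be dispensed with}
\label{sec:counter}

Let $\two$ be the chain $0<1$, and let $A=\{a,b\}$ be discrete, namely a
two-element antichain. Both have stature $2$. We show that each of the
two conclusions of Theorem~\ref{thm:ordered} can fail for $X=A$ when the
category is not ordered.

In both examples, the positions of an object are grouped in \emph{pairs},
each with a left and a right position, and morphisms map pairs onto pairs.
A morphism \emph{swaps} a pair if it maps its left position to a right
position. We write the labels of a pair as a two-letter word.

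\subsection{Noetherianity}

Let $\mathcal D$ have one object $s_n$ for each $n\geq1$. It consists of
$4n$ pairs, with $n$ of them at each of the \emph{levels} $1,2,3,4$. The
morphisms are the identities and, for $n<m$, the injections $s_n\to s_m$
that map pairs onto pairs in such a way that:
\begin{itemize}
\item no pair is mapped to a lower level;
\item at least one pair is mapped to a strictly higher level;
\item no pair of $s_n$ of level $3$ or $4$ is swapped.
\end{itemize}
These conditions are preserved by composition, so $\mathcal D$ is a
QO-category.

\begin{theorem}
  \label{thm:ce1}
  $\mathcal D(\two)$ is wqo, but $\mathcal D(A)$ is not Noetherian.
\end{theorem}
\proof In each $s_n$, label the pairs of levels $1$, $2$, $3$, $4$ by
$aa$, $bb$, $ab$, $ba$ respectively. No pair can be mapped to a strictly
higher level with its labels preserved, because pairs of level $3$ cannot
be swapped. We obtain an infinite antichain in $\mathcal D(A)$.

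Consider an infinite sequence in $\mathcal D(\two)$. If some object occurs
infinitely often, then some labelled object occurs twice. Otherwise, we
pass to a subsequence along which $n$ increases strictly and, for each
level $k$ and each $w\in\{0,1\}^2$, the number of pairs of level $k$
labelled $w$ is either constant or strictly increasing. For each $k$,
choose a word $w_k$ for which it is strictly increasing.

We claim that there are levels $k<k'$ such that a pair of level $k$
labelled $w_k$ can be mapped onto a pair of level $k'$ labelled $w_{k'}$
without decreasing any label. Let $n_k$ be the number of letters $1$ in
$w_k$. Pairs of levels $1$ and $2$ may be swapped, so the claim holds
unless $n_1>n_2$, $n_2>n_3$ and $n_2>n_4$. In that case $w_3=w_4=00$, and
we take $k=3$, $k'=4$.

Let $u$ and $v$ be the second and third terms of the subsequence. Then $u$
has a pair of level $k$ labelled $w_k$, and $v$ has more pairs of level
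$k'$ labelled $w_{k'}$ than $u$. We map one such pair of $u$ as in the
claim. There is enough room in $v$ to map every other pair of $u$, without
swapping, onto a pair with the same level and the same labels. Hence
$u\leq v$. \qed

\subsection{Stature}

One might hope that (\ref{eq:main}) at least holds for categories that
preserve all wqos. Our second example shows that it does not.

The objects of $\mathcal E$ are the finite, possibly empty, lists
$(\gamma_1,\ldots,\gamma_n)$ of ordinals below $\omega^2$. Such an object
has $n+1$ pairs: the \emph{core}, and one \emph{ordinary} pair of
\emph{weight} $\gamma_j$ for each $j$. An ordinary pair is \emph{light} if
its weight is finite, and \emph{heavy} otherwise. The morphisms are the
injections that map pairs onto pairs and are of one of two kinds.
\begin{itemize}
\item A \emph{tame} morphism maps the core onto the core without swapping
  it. It maps each ordinary pair onto an ordinary pair of at least the
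  same weight, and may swap it only if its image is heavy.
\item A \emph{wild} morphism maps every pair, the core included, onto a
  heavy pair, with arbitrary swaps.
\end{itemize}
Identities are tame, and tame morphisms compose. Every morphism maps heavy
pairs to heavy pairs, so a composite with a wild factor is wild. Hence
$\mathcal E$ is a QO-category.

\begin{theorem}
  \label{thm:ce2}
  $\mathcal E(X)$ is Noetherian for every Noetherian space $X$, and
  \[
    o(\mathcal E(\two))\leq\omega^{\omega^2\cdot2+\omega\cdot2}
    <\st{\mathcal E(A)}.
  \]
\end{theorem}
\proof We identify preordered sets with their poset quotients. For a wqo
$P$, let $B(P)=\omega^2\times P\times P$ be the set of labelled ordinary
pairs, with $(\gamma,x,y)\leq(\gamma',x',y')$ if and only if
$\gamma\leq\gamma'$, and either $(x,y)\leq(x',y')$, or $\gamma'$ is
infinite and $(y,x)\leq(x',y')$. This contains the product preordering, so
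it is wqo. If only tame morphisms are allowed, then $\mathcal E(P)$ becomes
$P^2\times B(P)^\circledast$. Hence $\mathcal E(P)$ is wqo, and the first
claim follows from Corollary~\ref{corl:preserve}.

\emph{The lower bound.} Let $Q$ be $B(A)$ minus the heavy pairs labelled
$ab$ or $ba$. It is the disjoint sum of two chains of type $\omega^2$,
with labels $aa$ and $bb$, and of two chains of type $\omega$, with labels
$ab$ and $ba$. Thus $o(Q)=\omega^2\cdot2+\omega\cdot2$.

Let $S$ consist of the elements of $\mathcal E(A)$ whose core is labelled
$ab$ and whose ordinary pairs are in $Q$. No wild morphism between
elements of $S$ preserves labels, since there is nowhere to map the core.
Therefore $S$ is isomorphic to $Q^\circledast$, and
$o(S)=\omega^{\omega^2\cdot2+\omega\cdot2}$ by Fact~\ref{fact:wpo}~(3). An
element with a heavy pair labelled $ab$ is below no element of $S$. So $S$
is included in a proper closed subset, and $o(S)<\st{\mathcal E(A)}$.

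\emph{The upper bound.} Let $Q'$ be $B(\two)$ minus the heavy pairs
labelled $11$. We split it into three parts. The pairs labelled $00$ form a
chain of type $\omega^2$. The light pairs labelled $11$ form a chain of
type $\omega$. Among the pairs labelled $01$ or $10$, the light ones form
two chains of type $\omega$, and they lie below all the heavy ones, which
form a single chain of type $\omega^2$. That third part has maximal order
type $\omega\cdot2+\omega^2=\omega^2$. By Fact~\ref{fact:sum},
$o(Q')\leq\omega^2\cdot2+\omega$.

Let $R_j$ be the set of elements of $\mathcal E(\two)$ with exactly $j$
heavy pairs labelled $11$. The heavy weights form a chain of type
$\omega^2$, so $R_j$ is a monotonic image of
$\two^2\times{Q'}^\circledast\times(\omega^2)^j$, the last factor being a
product of $j$ chains. By Facts~\ref{fact:maps} and~\ref{fact:wpo},
\[
  o(R_j)\leq\omega^{\omega^2\cdot2+\omega+2j}\cdot4
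  <\omega^{\omega^2\cdot2+\omega\cdot2}.
\]
If $v\in\mathcal E(\two)$ has $k$ pairs in all, then $v$ is below every
element of $R_j$ for $j\geq k$, through a wild morphism. Hence
$\mathcal E(\two)\diff\upc v$ is included in $R_0\cup\cdots\cup R_{k-1}$,
whose maximal order type is less than
$\omega^{\omega^2\cdot2+\omega\cdot2}$ by Fact~\ref{fact:sum}. We conclude
by Fact~\ref{fact:rank}~(2). \qed

\section{Conclusion and Open Problems}
\label{sec:conclusion}

For ordered categories, computing statures over Noetherian spaces is the
same problem as computing maximal order types over ordinals. For arbitrary
categories, the two problems agree up to one exponential in the labels, and
they do not always agree exactly. Table~\ref{tab:summary} gathers these
results.

\begin{table}[ht]
  \centering\small
  \begin{tabular}{lll}
    \hline
    Category & $\st{\C(X)}$ & \\
    \hline\hline
    Ordered & $o(\C(\alpha))$ & Thm.~\ref{thm:ordered}\\
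    Trees & $o(\T(\alpha))$, also equal to $\rsob\T(X)$
      & Thm.~\ref{thm:trees}\\
    Arbitrary & between $o(\C(\alpha))$ and $o(\C(\theta(\alpha)))$
      & Thm.~\ref{thm:general}\\
    Arbitrary, $\alpha$ critical & $o(\C(\alpha))$
      & Thm.~\ref{thm:general}\\
    $\mathcal D$, with $X=A$ & undefined, though $\mathcal D(\alpha)$ is wqo
      & Thm.~\ref{thm:ce1}\\
    $\mathcal E$, with $X=A$ & larger than $o(\mathcal E(\alpha))$
      & Thm.~\ref{thm:ce2}\\
    \hline
  \end{tabular}
  \caption{Statures over a non-empty Noetherian space $X$ of stature
    $\alpha$}
  \label{tab:summary}
\end{table}

We have not been able to settle the following questions.
\begin{enumerate}
\item Is the function $\theta$ of Theorem~\ref{thm:general} optimal? The
  least ordinal $\gamma$ such that $\C(A)$ is wqo whenever $\C(\gamma)$ is
  lies between $3$ and $\omega$, by Theorems~\ref{thm:ce1}
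  and~\ref{thm:general}. We do not know whether it is finite.
\item Equation (\ref{eq:main}) holds for all categories when
  $\alpha\leq1$ or $\alpha$ is critical, and fails for some when
  $\alpha=2$. Does it hold for all categories when $\alpha=\omega$?
\item Multisets satisfy (\ref{eq:main}) although their category is not
  ordered. Is there a natural condition that implies (\ref{eq:main}) and
  covers both them and the ordered categories? Does the category
  $\mathcal G$ of graphs satisfy (\ref{eq:main})?
\item Our proofs use the finiteness of structures in an essential way. The
  statures of spaces of infinite and transfinite words, asked for in
  \cite[Section~15, item~4]{GL}, are not covered.
\end{enumerate}

\end{document}
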